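\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\SS{\mathbb S}
\def\pt{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Gap theorems in geodesic balls of space forms]{A dimension-free gap and a second gap for free boundary minimal submanifolds in geodesic balls of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pinching quantity $|A|^2|X^\perp|^2/(\lambda')^2$ of Ambrozio--Nunes and Li--Xiong on free boundary minimal submanifolds in geodesic balls of Euclidean space, hyperbolic space and the hemisphere. If it lies below an absolute constant, independent of the dimension, the codimension and the radius, then the submanifold is totally geodesic. For embedded surfaces in three-dimensional balls, we show that the known constant $2$ can be raised without admitting any surface besides the disk and the rotational annulus. We also give a non-flat free boundary minimal $4$-ball on which the squared distance from the center is strictly convex.
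\end{abstract}

\maketitle

\section{Introduction}

A gap theorem says that a geometric object with little curvature must be one of a few models. The classical instance is due to Simons \cite{Sim68}, Chern--do~Carmo--Kobayashi \cite{CdK70} and Lawson \cite{Law69}: a closed minimal hypersurface of $\SS^{n+1}$ with $|A|^2\le n$ is an equator or a Clifford hypersurface. Ambrozio and Nunes \cite{AN21} found a counterpart for free boundary minimal surfaces in the Euclidean three-ball, and Li and Xiong \cite{LX18} carried it over to the other space forms.

We need some notation to state these results. Let $M^m$ be $\R^m$, $\H^m$ or $\SS^m_+$, with metric $dr^2+\lambda(r)^2g_{\SS^{m-1}}$ in polar coordinates about a point $o$. Thus $\lambda=r$, $\sinh r$ or $\sin r$, and we set $R_\infty=\infty$, $\infty$ or $\pi/2$ respectively. Let $B_R=\{r<R\}$ and $X=\lambda\pt_r$. A \emph{free boundary minimal submanifold} of $B_R$ is a compact connected immersed minimal submanifold $\Sigma^n$, $n\ge2$, whose interior lies in $B_R$ and which meets $\pt B_R$ orthogonally along $\pt\Sigma$. Let $A$ be its second fundamental form and $X^\perp$ the normal part of $X$, and put
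\begin{equation*}
\Lambda(\Sigma)=\sup_{\Sigma\setminus\pt\Sigma}\frac{|A|^2|X^\perp|^2}{(\lambda')^2}.
\end{equation*}

\begin{thm}[Ambrozio--Nunes \cite{AN21}, Li--Xiong \cite{LX18}]\label{thmA}
Let $\Sigma^2$ be a free boundary minimal surface in $B_R\subset M^3$, $R<R_\infty$. If $\Lambda(\Sigma)\le2$, then $\Sigma$ is a totally geodesic disk or a rotational annulus.
\end{thm}

Ambrozio and Nunes asked for a generalization to higher dimension and codimension. For two-dimensional surfaces this was given by Barbosa and Viana \cite{BV20}. For $n\ge3$ the conclusions that we know of are only topological. The following result is due to Barbosa and Viana under the hypothesis $\Lambda(\Sigma)\le\frac n{n-1}$ (see the account in \cite{Che26}), and to Chen in the form stated. It involves only the component $A_X=\langle A,X^\perp\rangle$ of $A$. Note that $|A_X|\le|A||X^\perp|$, with equality for hypersurfaces.

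\begin{thm}[Barbosa--Viana, Chen \cite{Che26}]\label{thmB}
Let $\Sigma^n$ be an orientable free boundary minimal submanifold of a Euclidean ball with $|A_X|^2\le\frac n{n-1}$. Then $\Sigma$ is diffeomorphic to $D^n$ or to $\SS^1\times D^{n-1}$, and to $D^n$ if the inequality is strict.
\end{thm}

Our first result gives a geometric gap in every dimension and codimension.

\begin{thm}\label{thm1}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $2\le n<m$, and let $\Sigma^n$ be a free boundary minimal submanifold of $B_R\subset M^m$, where $R<R_\infty$, or $R=\pi/2$ in the spherical case. If
\begin{equation*}
|A|^2|X^\perp|^2\le\varepsilon_0(\lambda')^2\quad\text{on }\Sigma,
\end{equation*}
then $\Sigma$ is a totally geodesic disk.
\end{thm}

The constant depends on none of $n$, $m$ and $R$. The statement is optimal up to an absolute factor, since for every $n$ a half of a Clifford hypersurface has $\Lambda=\frac n{n-1}$.

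Our second result shows that the constant in Theorem \ref{thmA} is not the best one for embedded surfaces.

\begin{thm}\label{thm2}
For every $R_0<R_\infty$ there is $\delta>0$ with the following property. Let $\Sigma^2$ be an embedded free boundary minimal surface in $B_R\subset M^3$, $R\le R_0$, with unit normal $N$. If
\begin{equation*}
\frac{|A|^2\langle N,X\rangle^2}{(\lambda')^2}\le2+\delta\quad\text{on }\Sigma,
\end{equation*}
then
\begin{enumerate}
\item either $\Sigma$ is a totally geodesic disk;
\item or $\Sigma$ is a rotational annulus.
\end{enumerate}
\end{thm}

Embeddedness cannot be dropped here. Cerezo \cite{Cer25} constructed families of non-rotational immersed free boundary minimal annuli in balls of $\H^3$ which bifurcate from multiple covers of rotational annuli. The latter have $\Lambda=2$ by \cite[Section 2]{LX18}, so $\Lambda\to2$ along these families. Parise and Zhu \cite{PZ26} recently proved that embedded free boundary minimal \emph{annuli} in Euclidean balls and spherical caps are rotational. Theorem \ref{thm2} makes no assumption on the topology, includes $\H^3$, and does not use their result.

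It is natural to hope that the disk in Theorem \ref{thmB} is always flat. For $n=2$ this holds by the theorem of Nitsche \cite{Nit85} and Fraser--Schoen \cite{FS15}, which says that a two-dimensional free boundary minimal disk in a geodesic ball of a space form is totally geodesic. We show that it fails for $n=4$.

\begin{thm}\label{thm3}
The unit ball of $\R^9$ contains an embedded free boundary minimal submanifold which is diffeomorphic to $D^4$, satisfies $|A_X|^2\le\frac54<\frac43$, and is not totally geodesic.
\end{thm}

We do not determine the best constants in Theorems \ref{thm1} and \ref{thm2}. In particular, we leave open whether the bound $\Lambda(\Sigma)<\frac n{n-1}$ on the full norm forces flatness when $n\ge3$.

Theorems \ref{thmA} and \ref{thmB} rest on the convexity of a radial function. By Theorem \ref{thm3}, convexity alone cannot prove Theorem \ref{thm1}. We use instead an identity which expresses $A$ and its radial derivative through $\nabla^2X^\perp$. At a maximum point of a weighted curvature the radial derivative has a good sign, while $\nabla^2X^\perp$ is small by estimates that do not depend on the dimension. The resulting curvature bound and a Hardy inequality force $X^\perp\equiv0$. For Theorem \ref{thm2} we show that curvature cannot concentrate, and that an embedded surface close to the rotational annulus is itself rotational.

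Section \ref{sec2} contains the examples, including the proof of Theorem \ref{thm3}. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Basic identities and two examples}\label{sec2}

Since we shall rescale, we allow the curvature $c$ of $M$ to be any real number, so that $\lambda''=-c\lambda$. Put
\begin{equation*}
f=\int_0^r\lambda,\qquad w=\lambda'=1-cf,\qquad T=X^\top,\qquad V=X^\perp .
\end{equation*}
Then $w^2+c\lambda^2=1$ and $D_YX=wY$ for every vector $Y$. We use $\nabla$ for both the tangential and the normal connection of a minimal submanifold $\Sigma^n$. Taking tangential and normal parts of $D_YX=wY$ gives
\begin{equation}\label{basic}
\nabla f=T,\qquad \Hess f=wg+A_X,\qquad \Delta f=nw,\qquad \nabla_YV=-A(Y,T).
\end{equation}

The first example is the Clifford hypersurface $\SS^1(\sqrt{1/n})\times\SS^{n-1}(\sqrt{(n-1)/n})$ in $\SS^{n+1}\subset\R^2\times\R^n$. Choose $o\in\{0\}\times\R^n$. By symmetry, the half lying in $\overline{B}_{\pi/2}$ has free boundary. On it we have $|A|^2=n$, $w=\langle x,o\rangle$ and $|V|^2=\langle N,o\rangle^2=w^2/(n-1)$. Hence $\Lambda=\frac n{n-1}$.

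The second example is a piece of one of the equivariant minimal graphs of Lawson--Osserman type studied by Xu, Yang and Zhang \cite{XYZ19}, who also found the spiralling of the profile curve. What we add is the free boundary truncation and the bound for $A_X$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $g_{\SS^3}=g_v+g_h$ for the vertical and horizontal parts of the metric with respect to the Hopf fibration. Let $\phi:\SS^3\to\SS^4$ be the Hopf map followed by the Veronese map, so that $\phi^*g_{\SS^4}=12g_h$. Consider
\begin{equation*}
F(t,\xi)=(a(t)\xi,\,b(t)\phi(\xi))\in\R^4\times\R^5,\qquad (a,b)=e^t(\cos\theta(t),\sin\theta(t)).
\end{equation*}
With $v=\theta'$, the induced metric is
\begin{equation}\label{metric}
e^{2t}(1+v^2)dt^2+a^2g_v+(a^2+12b^2)g_h .
\end{equation}
Both $\xi$ and $\phi$ are eigenmaps of the vertical and of the horizontal Laplacian. So the mean curvature vector $\Delta F$ is a combination of $(\xi,0)$ and $(0,\phi)$ with coefficients depending only on $t$. Therefore $F$ is minimal exactly when $\theta$ is critical for $\int e^{4t}\cos\theta\,(1+11\sin^2\theta)\sqrt{1+v^2}\,dt$. With $\tau=\tan\theta$, this is the system
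\begin{equation}\label{ode}
\tau'=(1+\tau^2)v,\qquad v'=(1+v^2)(W-4v),
\end{equation}
where
\begin{equation*}
W=2\eta-\tau=\frac{\tau(21-12\tau^2)}{1+12\tau^2},\qquad \eta=\frac{11\tau}{1+12\tau^2}.
\end{equation*}
For $\tau\ge0$, the function $\eta$ increases up to its maximum $11/\sqrt{48}<8/5$ at $\tau=1/\sqrt{12}$ and then decreases. It is convex for $\tau\ge1/2$.

The origin is a saddle of \eqref{ode} with eigenvalues $3$ and $-7$. Take the unstable trajectory with $\tau>0$. Along it $v/\tau\to3$ and $\tau,v,v'=O(e^{3t})$ as $t\to-\infty$. So $F$ extends across $0\in\R^9$ as a $C^2$, hence smooth, minimal graph over $\R^4$.

The trajectory starts in the trapezoid
\begin{equation*}
\mathcal T=\{0\le v\le\min(4\tau,\tfrac34,\tfrac32-\tau)\}.
\end{equation*}
We check that it cannot leave $\mathcal T$ while $v>0$.
\begin{enumerate}
\item[(i)] On $v=4\tau$ we have $v'\le5\tau\frac{1+16\tau^2}{1+12\tau^2}<16\tau\le4\tau'$.
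\item[(ii)] On $v=\frac34$ we have $v'<0$, because $W<3$. Indeed, $W\le2\eta(\frac15)<3$ for $\tau\le\frac15$, and $W<\frac{16}5-\frac15$ for $\tau\ge\frac15$.
\item[(iii)] On $v=\frac32-\tau$, $\frac34\le\tau<\frac32$, we have
\begin{equation*}
W<(3-\tau^2)v=4-3\tau+(\tau-1)^2(\tau+\tfrac12).
\end{equation*}
For $\tau\ge\frac43$ this holds because $W<0$. On $[\frac34,\frac43]$ it holds because $W$ is convex and $W<4-3\tau$ at both endpoints. Hence $v'<-(1+\tau^2)v=-\tau'$.
\end{enumerate}
If $v$ stayed positive for all time, then $\tau$ would increase and the trajectory would converge to the equilibrium $(\sqrt7/2,0)$. The characteristic equation there is $s^2+4s+\frac{21}4=0$, so this point is a focus and cannot be approached with $v>0$. Thus $v$ has a first zero $t_0$.

Let $\Sigma$ be the image of $\{t\le t_0\}$ together with the origin. Since $|F|=e^t$ and $a>0$, it is an embedded $4$-ball. Since $v(t_0)=0$, it meets the sphere of radius $e^{t_0}$ orthogonally. We scale this radius to $1$, which does not change $|A_X|$.

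By \eqref{metric}, the Hessian of $f=|F|^2/2$ has the vertical eigenvalue $\frac{1-\tau v}{1+v^2}$ and the double horizontal eigenvalue $\frac{1+\eta v}{1+v^2}$. So the trace-free tensor $A_X=\Hess f-g$ has eigenvalues $-\alpha_1,\alpha_2,\alpha_2,\alpha_1-2\alpha_2$, where
\begin{equation*}
\alpha_1=\frac{v(\tau+v)}{1+v^2},\qquad \alpha_2=\frac{v(\eta-v)}{1+v^2}.
\end{equation*}
In particular $A\not\equiv0$. On $\mathcal T$ we have $0\le\alpha_1\le\frac12\cdot\frac32$. Also $v\le\eta$ on $\mathcal T$, since $\eta\ge4\tau$ on $[0,\frac14]$, $\eta\ge\frac34$ on $[\frac14,1]$, and $\eta\ge\frac12$ on $[1,\frac32]$. Hence $0\le\alpha_2\le\frac12(\sqrt{1+\eta^2}-1)\le\frac9{20}$. The function
\begin{equation*}
|A_X|^2=\alpha_1^2+2\alpha_2^2+(\alpha_1-2\alpha_2)^2
\end{equation*}
is convex in $(\alpha_1,\alpha_2)$ and is less than $\frac54$ at the four vertices of $[0,\frac34]\times[0,\frac9{20}]$. This proves the bound.
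\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Write $S=|A|^2$, and let $\{e_i\}$ be an orthonormal tangent frame. Differentiating the last identity of \eqref{basic} and using the Codazzi equation gives
\begin{equation*}
\nabla^2_{ij}V=-(\nabla_TA)_{ij}-wA_{ij}-\sum_k(A_X)_{ik}A_{kj}.
\end{equation*}
We take the trace, and also the inner product with $A$, to obtain
\begin{gather}
\Delta V=-\sum_{i,j}\langle A_{ij},V\rangle A_{ij},\label{eqV}\\
wS+\tfrac12T(S)\le|A||\nabla^2V|+|A_X|S.\label{key}
\end{gather}

The next two lemmas will control $\nabla^2V$ independently of the dimension.

\begin{lem}\label{lem1}
There is an absolute constant $C$ such that, for $P=A$ or $P=V$ and for $k=0,1,2$,
\begin{equation*}
|\Delta\nabla^kP|\le Cn|c||\nabla^kP|+C\sum_{k_1+k_2+k_3=k}|\nabla^{k_1}A||\nabla^{k_2}A||\nabla^{k_3}P|.
\end{equation*}
\end{lem}

\begin{proof}
Let $P_1*P_2*P_3$ denote a linear combination, with absolute coefficients, of contractions of $P_1\otimes P_2\otimes P_3$ in which \emph{no two indices of the same factor are contracted}. Indices may be tangent or normal. Two applications of the Cauchy--Schwarz inequality give $|P_1*P_2*P_3|\le C|P_1||P_2||P_3|$, with $C$ independent of $n$ and $m$.

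Since $A$ is trace-free, Simons' identity \cite{Sim68} reads $\Delta A=ncA+A*A*A$. Equation \eqref{eqV} reads $\Delta V=A*A*V$.

Let $Z$ be a normal-valued tensor with at most three tangent indices, and let $\mathcal R$ be the curvature of the bundle in which it lies. Then
\begin{equation*}
(\Delta\nabla Z-\nabla\Delta Z)(e_i)=\nabla_{\Ric(e_i)}Z+\sum_l\big(2\mathcal R(e_l,e_i)\nabla_lZ+(\nabla_l\mathcal R)(e_l,e_i)Z\big).
\end{equation*}
Insert the Gauss and Ricci equations. In the terms involving $A$, the only contractions within one factor are $\sum_lA_{ll}$ and $\sum_l\nabla_lA_{lj}$, and both vanish. Hence
\begin{equation*}
\Delta\nabla Z=\nabla\Delta Z+c\,\mathcal L(\nabla Z)+A*A*\nabla Z+A*\nabla A*Z .
\end{equation*}
Here $\mathcal L$ is a parallel endomorphism. It is $(n-1)\mathrm{Id}$ plus a combination, with absolute coefficients, of transpositions of indices and of maps which take the trace over two indices and then tensor with $g$. These maps have operator norms $1$ and $n$, so $\|\mathcal L\|\le Cn$. Differentiating a $*$-product creates only a free index. The lemma follows by induction on $k$.
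\end{proof}

The second lemma is the classical Bernstein argument.

\begin{lem}\label{lem2}
Let $0\le\zeta\le1$ be smooth with compact support in $\Sigma\setminus\pt\Sigma$, and suppose $|\nabla\zeta|+|\Delta\zeta|\le C_0$. Let $Z$ be a tensor field and $a\ge0$ a number such that, on the support of $\zeta$,
\begin{equation*}
|Z|\le C_0a,\qquad|\Delta Z|\le C_0a,\qquad|\Delta\nabla Z|\le C_0(|\nabla Z|+a).
\end{equation*}
Then $\zeta|\nabla Z|\le Ca$, where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
On the support of $\zeta$,
\begin{align*}
\Delta(\zeta^2|\nabla Z|^2)&\ge2\zeta^2|\nabla^2Z|^2-8\zeta|\nabla\zeta||\nabla Z||\nabla^2Z|-C(|\nabla Z|^2+a^2)\\
&\ge-C_1(|\nabla Z|^2+a^2).
\end{align*}
So $G=\zeta^2|\nabla Z|^2+C_1|Z|^2$ satisfies $\Delta G\ge C_1|\nabla Z|^2-Ca^2$. At a maximum point of $G$ on the support, either $\zeta=0$ or $\Delta G\le0$. In both cases $G\le Ca^2$ there.
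\end{proof}

Now put
\begin{equation*}
h=f(R)-f,\qquad \beta=n|c|+\frac{nw}h+\frac{\lambda^2}{h^2}.
\end{equation*}
Since $\frac{d}{df}\frac wh=\frac{w(R)}{h^2}\ge0$ and $\frac{d}{df}\lambda^2=2w\ge0$, the weight $\beta$ is a nondecreasing function of $f$. It tends to infinity at $\pt B_R$. The following curvature estimate is the main step. It does not use the free boundary condition.

\begin{prop}\label{prop1}
For every $\kappa>0$ there is $\varepsilon(\kappa)>0$, depending only on $\kappa$, with the following property. Let $\Sigma^n$ be a compact minimal submanifold with interior in $B_R$ and boundary in $\pt B_R$. If $\Lambda(\Sigma)\le\varepsilon(\kappa)$, then $S\le\kappa\beta$.
\end{prop}

\begin{proof}
Suppose that $S\le\kappa\beta$ fails. We shall bound $\Lambda=\Lambda(\Sigma)$ from below. The letter $C$ denotes constants depending only on $\kappa$.

The function $S/\beta$ attains its maximum, which exceeds $\kappa$, at an interior point $p$. At $p$ the gradient $\nabla S$ is a nonnegative multiple of $\nabla f=T$, so
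\begin{equation}\label{sign}
T(S)(p)\ge0 .
\end{equation}
Both $\Lambda$ and $S/\beta$ are unchanged when the ambient metric is scaled. So we may assume that $S(p)=1$, and then $\beta(p)<1/\kappa$. Put
\begin{equation*}
u_1=\log\frac h{h(p)},\qquad u_2=\log\frac w{w(p)},\qquad\Omega_s=\{|u_1|\le s,\ |u_2|\le s\}.
\end{equation*}
The sets $\Omega_s$ are compact subsets of $\Sigma\setminus\pt\Sigma$. From $\frac d{df}\lambda^2=2w$ we get $\lambda^2\le\lambda(p)^2+Cw(p)h(p)$ on $\Omega_1$. Hence on $\Omega_1$
\begin{equation*}
n|c|\le\beta\le C\beta(p)\le C,\qquad S\le\beta/\beta(p)\le C.
\end{equation*}

We have $\nabla h=-T$, $\Delta h=-nw$, $\nabla w=-cT$ and $\Delta w=-ncw$. Moreover $w\ge ch$ if $c>0$, and $w^2\ge|c|\lambda^2$ if $c<0$. It follows that $|\nabla u_i|^2\le\beta$ and $|\Delta u_i|\le2\beta$ for $i=1,2$. So for a fixed bump function $\chi$ supported in $[-1,1]$, the product $\chi(u_1)\chi(u_2)$ is an admissible cutoff in Lemma \ref{lem2}. Using Lemma \ref{lem1}, we apply Lemma \ref{lem2} first to $Z=A$ and then to $Z=\nabla A$. This gives
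\begin{equation*}
|\nabla A|\le C\ \text{ on }\Omega_{1/2},\qquad|\nabla^2A|\le C\ \text{ on }\Omega_{1/4}.
\end{equation*}

In particular $u_3=S-1$ satisfies $|\nabla u_3|+|\Delta u_3|\le C$ on $\Omega_{1/4}$, and we may cut off in $u_3$ as well. Let $\Omega_s'=\Omega_s\cap\{|u_3|\le s\}$ and $a=\sqrt\Lambda\,w(p)$. On $\Omega_{1/4}'$ we have $S\ge\frac34$, so the definition of $\Lambda$ gives $|V|\le Ca$. We apply Lemmas \ref{lem1} and \ref{lem2} to $Z=V$ and then to $Z=\nabla V$, with cutoffs of the form $\chi(u_1)\chi(u_2)\chi(u_3)$. This gives
\begin{equation*}
|\nabla V|\le Ca\ \text{ on }\Omega'_{1/8},\qquad|\nabla^2V|(p)\le Ca .
\end{equation*}
Also $|A_X|(p)\le a$. Now \eqref{key} and \eqref{sign} yield $w(p)\le C\sqrt\Lambda\,w(p)$. Since $w(p)>0$, we conclude that $\Lambda\ge C^{-2}$.
\end{proof}

It remains to test \eqref{eqV} against a Hardy inequality. For hypersurfaces, the equation of the support function has been used in this spirit to prove gap theorems for $|A|^2$ itself; see \cite{BGP21,BFMV21}.

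\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\varepsilon_0=\min\{\varepsilon(\frac1{48}),\frac1{24}\}$, so that $S\le\beta/48$ by Proposition \ref{prop1}. Put
\begin{equation*}
\tilde\beta=n|c|+\frac{nw}h+\frac{|T|^2}{h^2}.
\end{equation*}
At a point where $|T|^2\ge\lambda^2/2$ or $\lambda^2\le wh$, we have $\beta\le2\tilde\beta$. At any other point $|V|^2>\lambda^2/2>wh/2$, and the pinching gives $S\le2\varepsilon_0w/h\le\varepsilon_0\tilde\beta$. Hence
\begin{equation}\label{small}
S\le\tilde\beta/24\quad\text{on }\Sigma\setminus\pt\Sigma.
\end{equation}

For a smooth positive function $\varphi$ on $\Sigma\setminus\pt\Sigma$ and compactly supported $u$, one has $\int|\nabla u|^2\ge\int(-\Delta\varphi/\varphi)u^2$. For $\varphi=h^{1/2}$,
\begin{equation*}
-\frac{\Delta\varphi}\varphi=\frac{nw}{2h}+\frac{|T|^2}{4h^2}.
\end{equation*}
If $c\ge0$ this is at least $\tilde\beta/4$, because $w\ge ch$. If $c<0$ we use in addition $\varphi=w^{-1/2}$, for which $-\Delta\varphi/\varphi\ge(\frac n2-\frac34)|c|\ge n|c|/8$. In all cases, by density and Fatou's lemma,
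\begin{equation}\label{hardy}
\int_\Sigma\tilde\beta u^2\le12\int_\Sigma|\nabla u|^2\qquad\text{for all }u\in H_0^1(\Sigma).
\end{equation}

The free boundary condition says that $V=0$ on $\pt\Sigma$. So \eqref{eqV}, \eqref{small} and \eqref{hardy} with $u=|V|$ give
\begin{equation*}
\int_\Sigma|\nabla V|^2=\int_\Sigma|A_X|^2\le\int_\Sigma S|V|^2\le\frac12\int_\Sigma|\nabla V|^2 .
\end{equation*}
Hence $V\equiv0$ and $\Lambda(\Sigma)=0$. Proposition \ref{prop1} now applies with every $\kappa>0$, so $A\equiv0$.
\end{proof}

\begin{rem}
Letting $R\to\infty$ in Proposition \ref{prop1} shows that a connected properly immersed minimal submanifold of $\R^m$ without boundary, with $|A|^2|x^\perp|^2\le\varepsilon_0$, is an affine subspace. On the complex parabola $\{(z,z^2)\}$ this quantity equals $16|z|^4/(1+4|z|^2)^4\le\frac1{16}$. So an interior estimate of this kind cannot reach the constant $\frac n{n-1}$.
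\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section $n=2$, $m=3$ and $w>0$ on $\overline B_R$. Put $\sigma=w(R)/\lambda(R)$. A \emph{Jacobi function} on a free boundary minimal surface is a solution of
\begin{equation*}
\Delta u+(|A|^2+2c)u=0\ \text{ on }\Sigma,\qquad\pt_\nu u=\sigma u\ \text{ on }\pt\Sigma,
\end{equation*}
where $\nu$ is the outward conormal. Let $Q$ be the associated quadratic form. Since $\Delta w=-2cw$ and $\pt_\nu w-\sigma w=-1/\lambda$, we have
\begin{equation}\label{unstable}
Q(w)=-\int_\Sigma|A|^2w^2-\int_{\pt\Sigma}\frac w\lambda<0 .
\end{equation}

By a \emph{centered catenoid} we mean the rotational minimal surface which is tangent to a sphere about $o$ along a great circle. We use the coordinates $x=\lambda(r)\omega$, $\omega\in\SS^2$, which satisfy $\Delta x_i=-2cx_i$ on every minimal surface. A centered catenoid has the form
\begin{equation*}
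x=(y(t)\cos\theta,\,y(t)\sin\theta,\,z(t)),\qquad g=y^2(dt^2+d\theta^2),
\end{equation*}
where $y$ and $w$ are even in $t$, $z$ is odd, and $z'(0)>0$. Its Hopf differential is constant, so its principal curvatures are $\pm q/y^2$ for a constant $q>0$. The equations for $x_i$ and $w$, together with the Gauss equation, give
\begin{equation}\label{cat}
\begin{gathered}
y''=y-2cy^3,\qquad(y')^2=y^2-cy^4-q^2,\\
z''=-2cy^2z,\qquad w''=-2cy^2w.
\end{gathered}
\end{equation}
As long as $w>0$, we have $f''=2wy^2>0$, and $z/w$ is strictly increasing. So the connected part in $\overline B_R$ containing the great circle is an embedded annulus $\{|t|\le t_0\}$.

The index and nullity of these annuli in $\H^3$ are studied in \cite{DP26}. We need only the following statement, which has a short proof for all $c$.

\begin{lem}\label{lem3}
Let $\mathcal C=\{|t|\le t_0\}$ be a centered catenoid with free boundary in $B_R$. Let $\mathcal K$ be the two-dimensional space of Jacobi functions induced by rotations about $o$. Then every Jacobi function on $\mathcal C$ with zero mean on each circle $\{t=\mathrm{const}\}$ lies in $\mathcal K$.
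\end{lem}

\begin{proof}
The coefficient of $\cos k\theta$ or $\sin k\theta$ in a Jacobi function solves
\begin{equation*}
L_ku:=u''+\Big(2cy^2+\frac{2q^2}{y^2}-k^2\Big)u=0,\qquad u'=\pm\sigma yu\ \text{ at }t=\pm t_0.
\end{equation*}
The solutions of this problem form a space of dimension at most one. For $k=1$ they are therefore accounted for by $\mathcal K$. It remains to prove that the quadratic form $Q_k$ of the problem is positive definite for $k\ge2$, and it suffices to treat $k=2$.

Write $\mathcal Bu=(u'-\sigma yu)(t_0)$. The free boundary condition gives $\mathcal By=\mathcal Bz=0$. Put $\mu=3-2q^2/y^2$, so that $L_2y=-\mu y$ and
\begin{equation*}
Q_2(yu)=\int_{-t_0}^{t_0}y^2\big((u')^2+\mu u^2\big)\,dt.
\end{equation*}
Since $y$ is not constant, we are done if $\mu\ge0$. This is always so when $c\ge0$, because then $y\ge q$ by \eqref{cat}.

We may thus assume that $c<0$ and that $\mu$ is negative somewhere. Then $y$ and $\mu$ increase on $[0,t_0]$, so $\mu(0)<0$. Put $b=z'/y$, which is even and positive. From \eqref{cat} and $c+\sigma^2=\lambda(R)^{-2}$ we compute
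\begin{equation*}
L_1b=0,\qquad L_2w=-(1+\mu)w,
\end{equation*}
and, at $t=t_0$,
\begin{equation*}
b=\sigma z,\qquad\mathcal Bb=-\frac{2yz}{\lambda^2},\qquad\mathcal Bw=-\frac y\lambda .
\end{equation*}

We claim that $w/y$ and $b/w$ decrease on $[0,t_0]$. The first assertion follows from $(w'y-wy')'=-wy$. For the second, the function $E=b'w-bw'$ satisfies
\begin{equation*}
E(0)=0,\qquad E'=(\mu-2)bw,\qquad E(t_0)=-\frac{wyz}{\lambda^2}<0.
\end{equation*}
Since $E'$ is negative at $0$ and changes sign at most once, $E\le0$ on $[0,t_0]$. This proves the claim. In particular $b\ge\alpha w/2$, where $\alpha=2z(t_0)/\lambda(R)>0$.

Let $t_1$ be the zero of $\mu$ in $(0,t_0]$, or $t_1=t_0$ if there is none. Put
\begin{equation*}
\gamma=\alpha\,\frac{w(t_1)}{y(t_1)},\qquad\Phi=b-\alpha w+\gamma y .
\end{equation*}
Since $w/y$ decreases, we have $\mu\cdot(\alpha w-\gamma y)\le0$ on $[0,t_0]$ and $\Phi(t_0)\ge b(t_0)>0$. Moreover $\mathcal B\Phi=0$, and
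\begin{equation*}
L_2\Phi=-3b+\alpha w+\mu\cdot(\alpha w-\gamma y)<0.
\end{equation*}
Let $\psi$ be the even solution of $L_2\psi=0$ with $\psi(0)=1$. It is positive, by Sturm comparison with $b$. Green's formula gives
\begin{equation*}
-\Phi(t_0)\,\mathcal B\psi=\int_0^{t_0}\psi L_2\Phi\,dt<0,
\end{equation*}
so $\mathcal B\psi>0$. Therefore
\begin{equation*}
Q_2(\psi u)=\int_{-t_0}^{t_0}\psi^2(u')^2dt+\psi(t_0)\,\mathcal B\psi\cdot\big(u(t_0)^2+u(-t_0)^2\big)
\end{equation*}
is positive definite.
\end{proof}

Next we record the convexity argument of \cite{AN21,LX18} in a form that applies to noncompact limits. Compare the final remark of \cite{BV20}.

\begin{lem}\label{lem4}
Let $L$ be a complete connected minimal surface, immersed either in $\R^3$ without boundary or in $\overline B_R$ with free boundary. Suppose that $\Lambda(L)\le2$ and that $r$ attains its minimum on $L$. Then
\begin{enumerate}
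\item[(a)] either $L$ is simply connected, and $f$ is proper with exactly one critical point;
\item[(b)] or $L$ is a covering of a centered catenoid, cut off at $\pt B_R$ in the second setting.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{basic}, $f$ is convex on $L$. The boundary of $L$ has geodesic curvature $\sigma>0$, so every homotopy class of paths between two points contains a shortest geodesic. Hence the critical set of $f$ is its minimum set, and this set is totally convex.

If the minimum set is a point, there is no nonconstant geodesic loop at that point, and $f$ grows at least linearly with the distance from it. This gives (a).

Otherwise the minimum set contains a geodesic segment, and by analyticity the whole geodesic. Along it $L$ is tangent to a sphere about $o$, so the geodesic runs along a great circle. By uniqueness in the Cauchy--Kovalevskaya theorem, $L$ agrees there with a centered catenoid. Analytic continuation and completeness give (b).
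\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the theorem fails. After scaling, we obtain embedded free boundary minimal surfaces $\Sigma_j$ in balls of radius $1$ and curvature $c_j\to c<\pi^2/4$, with $\Lambda(\Sigma_j)\le2+1/j$, none of which is a totally geodesic disk or a rotational annulus. We identify the balls by normal coordinates, and pass to subsequences freely.

By a \emph{limit} of the surfaces $\Sigma_j$, or of rescalings of them, we mean a pointed smooth limit. This is a connected immersed minimal surface $L$, together with embeddings of larger and larger compact parts of $L$ into $\Sigma_j$, along which the immersions converge smoothly up to the free boundary. Such a limit exists, and is complete, in any region where the curvature is locally uniformly bounded; see \cite{FL14,GLZ20} for the boundary case. We use two standard facts, as in \cite{FL14}.
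\begin{enumerate}
\item[(F1)] Since the $\Sigma_j$ are embedded, two local sheets of $L$ that meet must coincide, by the maximum principle.
\item[(F2)] If two disjoint graphs in $\Sigma_j$ converge to the same surface, then by the Harnack inequality their normalized difference converges to a positive Jacobi function. That surface is then stable, that is, $Q\ge0$ on functions with compact support.
\end{enumerate}

\smallskip
\emph{Step 1: $r|A|\le C$ on $\Sigma_j$, with $C$ independent of $j$.}
Otherwise, let $r|A|$ attain its maximum at $p_j$, and rescale about $p_j$ so that $|A|(p_j)=1$. The distance from $p_j$ to $o$ then tends to infinity, and $|A|\le2$ within half that distance of $p_j$. We obtain a limit in $\R^3$, or in a half-space, with $|A|=1$ at the base point. The fields $\pt_r$ converge to a constant unit vector $e$, and the pinching gives $|A|\langle N,e\rangle\equiv0$ in the limit. So $e$ is tangent to the limit near the base point. A minimal surface tangent to a constant vector is flat, which is a contradiction.

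\smallskip
\emph{Step 2: limits of types {\rm(a)} and {\rm(b)}.}
Consider a limit $L$ of the $\Sigma_j$, or of their rescalings about $o$.

Suppose that $L$ is as in Lemma \ref{lem4}(a). If it lies in the ball, then it is a compact disk, and so it is totally geodesic by \cite{FS15}. If it lies in $\R^3$, then by (F1) it covers a properly embedded surface. The degree is one, because $f$ has only one critical point. By Meeks and Rosenberg \cite{MR05}, a properly embedded simply connected minimal surface in $\R^3$ is a plane or a helicoid. Step 1 excludes the helicoid, so $L$ is a plane.

Suppose that $L$ is as in Lemma \ref{lem4}(b). We claim that the covering is trivial. Parts of $\Sigma_j$ are graphs of functions $v_j(t,\theta)$ over larger and larger compact parts of the universal cover of the catenoid. If the covering were nontrivial, then $v_j(t,\theta+2\pi)-v_j(t,\theta)$ would never vanish, since $\Sigma_j$ is embedded. By (F2), the universal cover would be stable. But the catenoid carries a rotationally invariant function of compact support with $Q<0$. This is \eqref{unstable} in the ball, and is classical in $\R^3$. Multiplying this function by a slowly varying cutoff in $\theta$ gives a contradiction.

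\smallskip
\emph{Step 3: $K_j=\max_{\Sigma_j}|A|$ is bounded.}
Suppose that $K_j\to\infty$. By Step 1, the maximum is attained within distance $C/K_j$ of $o$. Rescaling by $K_j$ about $o$, we obtain a complete non-flat limit $L$ in $\R^3$ with bounded curvature and $\Lambda(L)\le2$. By (F1) it covers a complete embedded minimal surface of bounded curvature. Such a surface is proper \cite{Ros01}, so $r$ attains its minimum on $L$. By Lemma \ref{lem4} and Step 2, $L$ is a centered catenoid, covered once.

We now follow each of its two ends outwards in $\Sigma_j$. Fix $\rho$ such that $|\nabla r|>\frac34$ on $L\cap\{r\ge\rho\}$. Each end determines a closed curve in $\Sigma_j\cap\{r=\rho/K_j\}$. The flow of $\nabla r/|\nabla r|^2$ moves it through closed level curves $\Gamma_j(s)\subset\{r=s\}$. Let $s_j\le1$ be the largest number such that, for all $s\in[\rho/K_j,s_j]$,
\begin{equation}\label{good}
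|\nabla r|\ge\tfrac12\ \text{ on }\Gamma_j(s),\qquad\operatorname{length}\Gamma_j(s)\le3\pi\lambda(s).
\end{equation}
Then $K_js_j\to\infty$. If $s_j<1$, equality is attained in one of the conditions \eqref{good} at $s=s_j$.

Rescale by $1/s_j$ if $s_j\to0$, and do not rescale otherwise. By Step 1 there is a limit $L'$ in the complement of $o$, based at points of $\Gamma_j(s_j)$. By \eqref{good}, it contains an annulus which runs into $o$, is foliated by closed level curves, and has area $O(s^2)$ in $B_s$. This annulus is therefore stationary across $o$. By Step 1 and \eqref{good}, each of its tangent cones at $o$ is the cone over a closed geodesic of $\SS^2$ of length at most $3\pi$. So each is a plane of multiplicity one. By Allard's regularity theorem \cite{All72}, the annulus extends across $o$ to a smooth disk. We add the point $o$ to $L'$ in this way.

The function $f$ is convex on $L'$, so $|\nabla f|$ does not decrease along its gradient lines. As $L'$ is complete away from $o$, a small level circle about $o$ flows outwards through all levels of $f$ without meeting a critical point. The union of these circles with the small disk is open in $L'$. It is also closed, because its intersections with the sublevel sets of $f$ are compact. So it is all of $L'$, and $L'$ is as in Lemma \ref{lem4}(a). By the argument of Step 2, $L'$ is a plane or a totally geodesic disk through $o$.

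Consequently both inequalities in \eqref{good} are strict at $s=s_j$ for large $j$, and so $s_j=1$. Thus the two ends of $L$ continue to two disjoint annuli in $\Sigma_j$, which converge smoothly away from $o$ to totally geodesic disks through $o$. Two distinct such disks cross transversally, so both annuli converge to the same disk. By (F2), this disk with $o$ removed is stable. A point has zero capacity, so the whole disk is stable. This contradicts \eqref{unstable}.

\smallskip
\emph{Step 4: conclusion.}
By Step 3 there is a complete limit $L$ in the ball, based at minimum points of $r$ on $\Sigma_j$. By Lemma \ref{lem4} and Step 2, $L$ is a disk or a centered catenoid $\mathcal C$ covered once. In particular $L$ is compact, so $\Sigma_j$ is a graph over it for large $j$. If $L$ is a disk, then $\Sigma_j$ is a disk and is totally geodesic by \cite{FS15}, contrary to our assumption.

So $L=\mathcal C$. Choose coordinates $(t,\theta,s)$ near $\mathcal C=\{s=0\}$ in which the rotations about the axis are the translations in $\theta$, the boundary sphere is $\{t=\pm t_0\}$, and $\pt_s=N$ along $\mathcal C$. Write $\Sigma_j=\{s=v_j(t,\theta)\}$, where $v_j\to0$ smoothly. By the implicit function theorem, after applying rotations about $o$ which tend to the identity, we may assume that $v_j$ is $L^2$-orthogonal to $\mathcal K$. Since $\mathcal K$ is invariant under $\pt_\theta$, the function $\pt_\theta v_j$ is also orthogonal to $\mathcal K$. It has zero mean on every circle, and it is not identically zero because $\Sigma_j$ is not rotational.

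The minimal surface equation and the free boundary condition for $v_j$ do not involve $\theta$ explicitly. Differentiating them in $\theta$, we see that $\pt_\theta v_j$ solves a homogeneous linear elliptic boundary problem whose coefficients converge smoothly to those of the Jacobi problem of $\mathcal C$. By the Schauder estimates, $\pt_\theta v_j/\max|\pt_\theta v_j|$ converges to a nonzero Jacobi function on $\mathcal C$. This function is orthogonal to $\mathcal K$ and has zero mean on every circle, which contradicts Lemma \ref{lem3}.
\end{proof}

\end{document}
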